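# Orthogonal invariant tensors and disjoint chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invariant tensors of the orthogonal group O(m) using a partial order on chord diagrams which is preserved by rotation. The diagrams with no m+1 pairwise disjoint chords span the invariants. The diagrams which are unions of m families of pairwise crossing chords are linearly independent. It follows that the longest increasing subsequence of a random fixed point free involution lies, in distribution, between the independence number and the clique cover number of a random circle graph. We prove analogous inequalities for all the invariants in Greene's theorem. For m ≤ 2, and for m ≥ n−2 where n is the number of chords, we obtain explicit examples of the cyclic sieving phenomenon.

## 1 Introduction

Westbury [W] showed that the invariant tensors of a semisimple Lie algebra give examples of the cyclic sieving phenomenon. The key is a basis permuted by the long cycle. In general this is Lusztig's basis, which is difficult to make explicit, so one would like a basis of diagrams on which the long cycle acts by rotation.

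For the symplectic group Sp(2k), Rubey and Westbury [RW] showed that the chord diagrams with no k+1 pairwise crossing chords are such a basis. For the orthogonal groups the usual bases of chord diagrams, such as the one in [BR1], depend on where the circle is cut.

In this article we give two orthogonal analogues of the symplectic condition. Let 𝓜ₙ be the set of perfect matchings of 2n points on a circle. A *thrackle* is a set of pairwise crossing chords. For π ∈ 𝓜ₙ define

- α(π), the largest number of pairwise disjoint chords of π;
- θ(π), the smallest number of thrackles whose union is π.

These are the independence number and the clique cover number of the circle graph of π. Both are preserved by rotation.

**Theorem 1.1.** *For all m and n, the diagrams π ∈ 𝓜ₙ with α(π) ≤ m span the O(m)-invariant tensors in ⊗²ⁿℂᵐ. The diagrams with θ(π) ≤ m are linearly independent there.*

**Theorem 1.2.** *There is a function L: 𝓜ₙ → ℕ with α ≤ L ≤ θ which has the same distribution as the length of the longest increasing subsequence of a uniform fixed point free involution of 2n letters.*

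Baik and Rains [BR2] determined the asymptotics of this distribution. We deduce that, for a uniform diagram, α/√(2n) converges in probability to a constant which is at most 2, while θ/√(2n) is asymptotically at least 2. The first moment method gives only e in place of the first 2. The clique number of a random circle graph is well understood through [CDDSY]. I do not know of an earlier connection between α or θ and increasing subsequences.

The closest earlier work is in commutative algebra. Thrackles give the standard monomials for the second hypersimplex [DST]. Sturmfels and Sullivant [SS] related secant ideals to graph colourings, and the independence statement in Theorem 1.1 is an instance of their principle. Sullivant [S] studied circular term orders for the second secant, which is closely related to our case m = 2. The spanning statement uses the dual of the Temperley–Lieb basis. Counting subsequences by straightening invariant tensors is an idea from [BR1].

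These results fall short of a rotation invariant basis of diagrams for every m. Section 5 gives such a basis when m ≤ 2 or m ≥ n−2, and shows that neither set in Theorem 1.1 is a basis in general. We also do not determine the limiting constant for α.

We write S^μ for the Specht module of a partition μ and f^μ for its dimension. The conjugate partition is μ′, the number of parts is ℓ(μ), and 2μ is obtained by doubling each part.

## 2 Chord diagrams

Let A be a subset of even size of the 2n points. For a perfect matching π of A and a cyclic interval I, let κ_π(I) be the number of chords of π with exactly one end in I.

**Definition 2.1.** For perfect matchings π and σ of A, put π ≤ σ if κ_π(I) ≤ κ_σ(I) for every cyclic interval I.

For i < j the expression

κ_π[i, j−1] + κ_π[i+1, j] − κ_π[i, j] − κ_π[i+1, j−1]

is 2 if {i, j} is a chord of π and is 0 otherwise. Hence κ_π determines π, and ≤ is a partial order.

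The function κ is additive over chords. So if π ≤ σ on A and π′ ≤ σ′ on a disjoint set A′, then

π ∪ π′ ≤ σ ∪ σ′.  (1)

A set A = {a₁ < ⋯ < a₂ₖ} has exactly one perfect matching which is a thrackle. Indeed each chord must have k−1 points of A on either side, so aᵢ is joined to aᵢ₊ₖ. Denote this matching by τ_A.

**Lemma 2.2.** *Every perfect matching σ of A satisfies σ ≤ τ_A.*

*Proof.* Suppose I contains j points of A. Then κ_σ(I) ≤ min(j, 2k−j). No chord of τ_A has both ends among k cyclically consecutive points of A, so τ_A attains this bound. ∎

## 3 Invariant tensors

### 3.1 The Brauer module

Let E(A) be the complex vector space with basis the perfect matchings of A. The symmetric group of A permutes this basis. Write Eₙ for E(A) when A consists of all 2n points. Give Eₙ the symmetric bilinear form for which 𝓜ₙ is orthonormal.

We use two classical results. The first is the multiplicity free decomposition [M, VII.2]

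Eₙ = ⊕_{λ⊢n} S^{2λ}.  (2)

The summands are self-dual and pairwise non-isomorphic, so they are orthogonal. For a condition C on partitions, let E[C] be the sum of the S^{2λ} for which λ satisfies C.

For the second, associate to a diagram the tensor in ⊗²ⁿℂᵐ with a copy of the invariant symmetric form on each chord. By the fundamental theorems for O(m), see [GW], this identifies the invariant tensors with

Eₙ / E[ℓ(λ) > m].  (3)

### 3.2 Triangular vectors

**Lemma 3.1.** *Let π be a noncrossing perfect matching of a set A of size 2k. The summand S^{(2^k)} of E(A) contains a vector*

R_π = π + Σ_{σ>π} a(σ,π) σ.

*Proof.* Attach a variable vector in ℂ² to each point of A, and let [ij] be the determinant of the vectors at i and j. Define

Φ(σ) = (−1)^{cr(σ)} ∏_{ {i<j} ∈ σ } [ij],

where cr(σ) is the number of crossings.

Consider the transposition of two consecutive points of A. If they are joined in σ, it fixes σ and negates one determinant. Otherwise it changes cr(σ) by one and preserves the order of the ends of each chord. Hence Φ is equivariant once its target is twisted by the sign representation.

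The image of Φ is the space of multilinear SL(2)-invariants. This is S^{(k,k)}, or S^{(2^k)} after twisting. It has the Temperley–Lieb basis, consisting of the Φ(π) with π noncrossing. Define coefficients by

Φ(σ) = Σ_π a(σ,π) Φ(π).

Suppose two chords of σ cross. Let σ₁ and σ₂ be the diagrams given by the other two ways of joining their four ends. The Plücker relation is Φ(σ) = −Φ(σ₁) − Φ(σ₂). By Lemma 2.2 and (1), both σ₁ and σ₂ are smaller than σ. By induction a(σ,π) = 0 unless π ≤ σ. Also a(π,π) = 1.

The linear functional σ ↦ a(σ,π) vanishes on ker Φ. So the vector Σ_σ a(σ,π)σ lies in the orthogonal complement of ker Φ, which is the summand S^{(2^k)}. ∎

Let αₖ(π) be the largest number of chords of π in a union of k noncrossing sets. Let ωₖ(π) be the largest number in a union of k thrackles. Then α = α₁, and θ(π) ≤ k if and only if ωₖ(π) = n. For a partition λ put

cₖ(λ) = λ′₁ + ⋯ + λ′ₖ,  rₖ(λ) = λ₁ + ⋯ + λₖ.

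**Proposition 3.2.** *Let π ∈ 𝓜ₙ and k ≥ 1.*

1. *The space E[cₖ(λ) ≥ αₖ(π)] contains a vector equal to π plus a linear combination of larger diagrams.*
2. *The space E[rₖ(λ) ≥ ωₖ(π)] contains a vector equal to π plus a linear combination of smaller diagrams.*

*Proof.* We write the union of diagrams on disjoint sets of points as a product, and extend this bilinearly.

For the first part write π = π₀π₁⋯πₖ, where π₁, …, πₖ are noncrossing and have s = αₖ(π) chords in total. Put

x = π₀ R_{π₁} ⋯ R_{πₖ}.

By (1) and Lemma 3.1, x is π plus a combination of larger diagrams.

The submodule generated by x is a quotient of a module induced from a Young subgroup. The inducing module has one factor for π₀ and, for each i ≥ 1, a Specht module with at most two columns.

Apply the Littlewood–Richardson rule first to these k Specht modules. Every constituent of their induction product has 2s cells and at most 2k columns. After including the factor for π₀, the shape of each constituent contains one of these shapes. So if x has a nonzero component in S^{2λ}, the first 2k columns of 2λ contain at least 2s cells. This says cₖ(λ) ≥ s.

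For the second part write π = π₀τ_{A₁}⋯τ_{Aₖ}, where the thrackles have s = ωₖ(π) chords in total. Let Tᵢ be the sum of all perfect matchings of Aᵢ, and put

y = π₀T₁⋯Tₖ.

By (1) and Lemma 2.2, y is π plus a sum of smaller diagrams. Each Tᵢ spans a trivial representation. The same argument shows that if y has a nonzero component in S^{2λ}, then 2λ contains a shape with 2s cells and at most k rows. This says rₖ(λ) ≥ s. ∎

### 3.3 Proof of the main theorems

Fix a total order on 𝓜ₙ which extends ≤. For a subspace K of Eₙ, let min K be the set of diagrams which occur as the first term of a nonzero vector in K. Define max K in the same way using last terms. By Gaussian elimination both sets have dim K elements.

**Lemma 3.3.** *The sets min K and max K^⊥ are complementary in 𝓜ₙ.*

*Proof.* Suppose π is the first term of x ∈ K and the last term of y ∈ K^⊥. Then π is the only diagram occurring in both, so ⟨x, y⟩ ≠ 0. This is impossible, so the two sets are disjoint. Their sizes add up to dim Eₙ. ∎

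*Proof of Theorems 1.1 and 1.2.* Define

L(π) = max { s : π ∈ min E[ℓ(λ) ≥ s] }.

The spaces E[ℓ(λ) ≥ s] are nested. So L(π) > m if and only if π ∈ min E[ℓ(λ) > m]. Therefore the diagrams with L ≤ m form a basis of the quotient (3), and

#{π : L(π) = m} = Σ_{λ⊢n, ℓ(λ)=m} f^{2λ}.  (4)

Proposition 3.2(1) with k = 1 gives α ≤ L.

Suppose θ(π) ≤ m. Then ωₘ(π) = n, so Proposition 3.2(2) gives π ∈ max E[ℓ(λ) ≤ m]. By Lemma 3.3, π is not in min E[ℓ(λ) > m]. Hence L ≤ θ.

We now have

{θ ≤ m} ⊆ {L ≤ m} ⊆ {α ≤ m},

and the middle set is a basis. This proves Theorem 1.1.

The Robinson–Schensted correspondence identifies fixed point free involutions with standard tableaux whose columns all have even length. The length of the longest increasing subsequence is the number of columns. After transposing, (4) proves Theorem 1.2. ∎

## 4 Random diagrams

Let π be uniform in 𝓜ₙ. Let λ be a random partition of n, chosen with probability f^{2λ}/(2n−1)!!. This is a probability distribution by (2).

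Greene's theorem [G] computes the row and column sums of the Robinson–Schensted shape from the inversion graph of a permutation. For circle graphs the following inequalities hold.

**Theorem 4.1.** *For all n, k and s,*

P(αₖ(π) ≥ s) ≤ P(cₖ(λ) ≥ s),  P(ωₖ(π) ≥ s) ≤ P(rₖ(λ) ≥ s).

*Proof.* By Proposition 3.2 the diagrams with αₖ ≥ s belong to min E[cₖ(λ) ≥ s]. The diagrams with ωₖ ≥ s belong to max E[rₖ(λ) ≥ s]. Now compare cardinalities. ∎

For k = 1 the second inequality is an equality. This follows from the symplectic basis of [RW].

Baik and Rains [BR2] proved that, for every real x,

P( ℓ(λ) ≤ 2√(2n) + x(2n)^{1/6} ) → F₄(x)  as n → ∞.

Here F₄ is the Tracy–Widom distribution of the Gaussian symplectic ensemble, in their normalisation. Together with Theorem 1.2 this gives the following.

**Corollary 4.2.** *Put bₙ = 2√(2n) + x(2n)^{1/6}. Then*

limsup P(θ(π) ≤ bₙ) ≤ F₄(x) ≤ liminf P(α(π) ≤ bₙ).

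**Corollary 4.3.** *There is a constant γ with 1 ≤ γ ≤ 2 such that α(π)/√(2n) → γ in probability.*

*Proof.* We follow Hammersley's argument for increasing subsequences [H]. Take a Poisson process of unit intensity on the half plane {(x, y) : x < y}, and regard each point as a chord from x to y. Let A(s,t) be the largest number of pairwise noncrossing chords with both ends in [s, t].

This process is stationary and ergodic under translation. It has finite expectations, and

A(s,u) ≥ A(s,t) + A(t,u)  for s < t < u.

By Kingman's theorem [K] and monotonicity in t, the ratio A(0,t)/t converges almost surely to a constant γ ∈ [0, ∞].

The number of chords in [0, t] is Poisson with mean t²/2. Conditional on this number, they form a uniform diagram. Adding a chord cannot decrease α. Comparing with t = (1 ± ε)√(2n) gives α(π)/√(2n) → γ in probability.

Corollary 4.2 gives γ ≤ 2. A decreasing sequence of points in the square [0, t/2] × [t/2, t] is a nested family of chords. By the theorem of Logan–Shepp and Vershik–Kerov [LS, VK], the longest such sequence has (1 + o(1))t points. So γ ≥ 1. ∎

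For comparison, the expected number of noncrossing sets of k chords is C(n,k)·2ᵏ/(k+1)!, where C(n,k) is the binomial coefficient. This gives only γ ≤ e.

## 5 Cyclic sieving phenomenon

Let X(n,m) be the set of π ∈ 𝓜ₙ with θ(π) ≤ m, and let c be rotation. Put

P_{n,m}(q) = Σ_{λ⊢n, ℓ(λ)≤m} Σ_T q^{maj(T)},

where T runs over the standard tableaux of shape 2λ. This is the fake degree of the representation (3).

**Theorem 5.1.** *Suppose m ≤ 2 or m ≥ n−2. Then X(n,m) is a basis of the O(m)-invariant tensors, and (X(n,m), c, P_{n,m}) exhibits the cyclic sieving phenomenon.*

*Proof.* By [W, §2], a basis of a representation of the symmetric group which is permuted by the long cycle exhibits the cyclic sieving phenomenon with the fake degree. So by Theorem 1.1 it is enough to show that X(n,m) spans.

*The case m ≥ n−2.* If θ(π) = n then π is noncrossing and α(π) = n. If θ(π) = n−1 then the circle graph has neither a triangle nor two disjoint edges. Its edges therefore form a star, and α(π) = n−1. So the two sets in Theorem 1.1 coincide.

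*The case m = 1.* The space has dimension one and there is one thrackle.

*The case m = 2.* The invariants of SO(2) have a basis indexed by the sequences of n plus signs and n minus signs. A reflection reverses all the signs. So the dimension for O(2) is ½C(2n,n), and we must show that X(n,2) has at least this many elements.

Colour the points black and white, using each colour an even number of times. Taking the thrackle on each colour class gives an element of X(n,2). Define

h(i) = #{black points in (i, i+n]} − ½·#{black points}.

This function is integer valued, has steps 0 and ±1, and satisfies h(i+n) = −h(i). So it has a zero.

The zeros cut the circle into antipodal pairs of arcs, which we call *blocks*. If h(i) = 0 then every chord has exactly one end in (i, i+n]. It follows that every chord joins the two arcs of a block. Exchanging the colours on a block preserves the zeros of h. Call two colourings *equivalent* if they differ by such exchanges.

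We claim that two colourings with the same diagram are equivalent. Let S be the set of chords on which they differ. A chord in S and a chord outside S have the same colour in one of the two colourings, so they cross.

Suppose exactly one of the neighbouring points i and i+1 lies on a chord of S. Cut the circle between them, and regard the chords as intervals on a line. One of the two families, S and its complement, contains the chord at the first point. Every chord of the other family crosses this chord, and so contains its right end. In the same way, using the last point, the chords of the first family have a common point. Chords from different families cross.

So all the intervals meet in pairs, and hence they all contain a common gap. This gap has n points on each side, so h(i) = 0. Thus the two colourings differ on a union of blocks, which proves the claim.

It remains to count the equivalence classes. On a block whose arcs have length j, the colouring is recorded by a walk of j steps which first returns to zero at its last step. There is one kind of up step, one kind of down step and two kinds of level step.

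Let C(x) be the Catalan generating function. Nonnegative walks with these steps from zero to zero have generating function C(x)². So blocks, up to exchanging colours, have generating function

I(x) = x + x²C(x)² = xC(x).

Marking the position of the point 1 in its block, the number of classes is

[xⁿ] xI′(x)/(1 − I(x)) = [xⁿ] xC(x)/√(1−4x) = C(2n−1, n) = ½C(2n,n).

This completes the proof. ∎

The following examples show that neither inequality in Theorem 1.2 is always an equality.

**Example 5.2.** Take n = 5. Theorem 5.1 applies for every m, so L = θ.

The only imperfect graph on five vertices is the pentagon. Suppose a diagram has this circle graph. The two chords which do not cross a given chord cross each other, so they lie on the same side of it. Hence every chord has the form {i, i+3}, and there are two such diagrams. They have α = 2 and θ = 3. The distributions are:

| value | 1 | 2 | 3 | 4 | 5 |
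|---|---|---|---|---|---|
| α | 1 | 127 | 475 | 300 | 42 |
| L = θ | 1 | 125 | 477 | 300 | 42 |

**Example 5.3.** Take n = 6 and m = 3. In even degree O(3) and SO(3) have the same invariants. By the Weyl integration formula, the trace of c² on these invariants is the constant term of

(1 − x)(x⁶ + 1 + x⁻⁶)²,

which is 3.

However X(6,3) contains five diagrams fixed by c². These are the six diameters, the two diagrams whose chords all have the form {i, i+3}, and the two whose chords all have the form {i, i+5}. In each case the chords split into three crossing pairs. So X(6,3) is linearly independent but is not contained in any basis permuted by rotation.
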